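\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fr}{\mathfrak f}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Moving kinks and instantaneous rest frames]{Asymptotic Stability of Moving Kinks via Instantaneous Rest Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Li and Yang on the asymptotic stability in the energy space of moving kinks with one internal mode. The proof modulates the spacelike line on which the solution is observed and keeps the kink fixed, so that the only linear operator to appear is that of the static kink. Each line is selected by a momentum condition, which makes the acceleration quadratic in the radiation and quartic in the internal mode. The estimates then close with the classical virial functional, a Fermi golden rule identity, and an elementary inequality for the stationary equation. The repulsivity hypothesis of the original theorem can be weakened to the absence of a threshold resonance.
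\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Scalar field equation}
This paper concerns real solutions of
\begin{equation}\label{eq:field}
\partial_t^2\phi-\partial_x^2\phi+W'(\phi)=0,\qquad (t,x)\in\R^2,
\end{equation}
where $W\in C^\infty(\R;[0,\infty))$ has two neighboring vacua $\zeta_-<\zeta_+$:
\begin{equation}\label{eq:vacua}
W(\zeta_\pm)=W'(\zeta_\pm)=0,\qquad W''(\zeta_\pm)=\omega_\pm^2>0,\qquad W>0\ \text{ on }(\zeta_-,\zeta_+).
\end{equation}
Fix a static kink $H$, that is, a solution of $H'=\sqrt{2W(H)}$ with $H(\pm\infty)=\zeta_\pm$. Put $\bm H=(H,0)$ and $X=H^1(\R)\times L^2(\R)$. The Cauchy problem for $\bm\phi=(\phi,\partial_t\phi)$ is globally well posed in $\bm H+X$, and it preserves
\[
\cE[\bm\phi]=\int\Bigl(\tfrac12\phi_2^2+\tfrac12(\partial_x\phi_1)^2+W(\phi_1)\Bigr),\qquad
\cP[\bm\phi]=\int\phi_2\,\partial_x\phi_1 .
\]
For $|c|<1$ and $\gamma=(1-c^2)^{-1/2}$, the moving kink $H(\gamma(x-ct))$ has initial data
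\[
\bm H_c(x)=\bigl(H(\gamma x),-c\gamma H'(\gamma x)\bigr).
\]
With $M=\int (H')^2$, one has $\cE[\bm H_c]=\gamma M$ and $\cP[\bm H_c]=-c\gamma M$.

Chen, Li and Yang \cite{CLY} recently proved that moving kinks with one internal mode attract all nearby solutions, locally in space. They work on the lines $t=\text{const}$, where the linearized operator, its eigenfunctions and the virial functionals all depend on the modulated velocity. Their argument requires matrix Darboux transformations, a regularization, virial estimates at two scales with corrected coefficients, and several transfer estimates.

Our purpose is to prove the same theorem without these tools. We observe the solution on a moving family of spacelike lines, on each of which the kink is approximately at rest. The velocity then drops out of the equations, and only two small parameters remain, an acceleration and a drift. The lines may cross one another. This does no harm, because we never use them as a coordinate system.

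\subsection{Main result}
Let $L=-\partial_x^2+V$ with $V=W''(H)$, and let $\omega=\min(\omega_-,\omega_+)$. The spectral hypothesis is
\begin{equation}\label{eq:spectrum}
\sigma(L)=\{0,\lambda^2\}\cup[\omega^2,\infty),\qquad \omega/2<\lambda<\omega .
\end{equation}
The two eigenvalues are simple. Their real normalized eigenfunctions are $Y_0=H'/\sqrt M$ and the internal mode $Y$. The Fermi golden rule is the hypothesis that
\begin{equation}\label{eq:fgr}
\Gamma:=-\frac12\int W'''(H)Y^2g\neq0\quad\text{for some real bounded solution $g$ of }Lg=4\lambda^2g .
\end{equation}
The last hypothesis of \cite{CLY} involves the operators
\[
U_0=\partial_x-V_0,\quad V_0=\frac{H''}{H'},\qquad U_1=\partial_x-V_1,\quad V_1=\frac{Y_1'}{Y_1},\qquad Y_1=U_0Y,
\]
where the sign of $Y$ is chosen so that $Y_1>0$. They satisfy $U_1U_0L=(-\partial_x^2+P_2)U_1U_0$ with $P_2=V-2(V_0+V_1)'$. The hypothesis is that, for some $x_0\in\R$,
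\begin{equation}\label{eq:repulsive}
(x-x_0)P_2'(x)\le0\ \text{ on }\R,\qquad P_2'\not\equiv0 .
\end{equation}
We shall only use the following consequence of \eqref{eq:repulsive}, proved in Lemma~\ref{lem:resonance}:
\begin{equation}\label{eq:nores}
\text{the only bounded solution of }Lv=\omega^2v\text{ is }v=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:vacua}, \eqref{eq:spectrum} and \eqref{eq:fgr} hold, together with \eqref{eq:repulsive} or, more generally, \eqref{eq:nores}. Let $c_0\in(-1,1)$. There is $\delta_0>0$ with the following property. If $\phi$ solves \eqref{eq:field} and $\|\bm\phi(0)-\bm H_{c_0}\|_X\le\delta_0$, then there are $c_\pm\in(-1,1)$ and $y\in C^1(\R)$ such that, for every $R>0$,
\[
\lim_{t\to\pm\infty}\dot y(t)=c_\pm,\qquad
\lim_{t\to\pm\infty}\|\bm\phi(t,\cdot+y(t))-\bm H_{c_\pm}\|_{(H^1\times L^2)(-R,R)}=0 .
\]
\end{theorem}

\begin{remark}
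Under \eqref{eq:repulsive}, this is \cite[Theorem~1.1]{CLY}. That theorem is stated with norms $\|\cdot\|_c$ and $\|\cdot\|_{c,R}$, which for fixed $c$ are equivalent to the ones above. Our proof does not invoke any result of \cite{CLY}. It takes for granted only the standard Cauchy theory for \eqref{eq:field} and basic facts on one-dimensional Schr\"odinger operators, such as the exponential decay of eigenfunctions.
\end{remark}

\begin{remark}
The proof rests on three inequalities for the amplitude $a$ of the internal mode and the radiation $\bm z=(z_1,z_2)$. Let $\delta$ be the size of the perturbation and $\rho$ a fixed exponential weight. Let $\ell$ measure $|a|^2$ and the radiation at a large scale $A$; see \eqref{eq:ell}. Propositions~\ref{prop:virial}, \ref{prop:fgr} and \ref{prop:local} give, with integrals in time,
\begin{gather*}
\int\ell^2\lesssim C_A\delta^2+\int\bigl(|a|^4+\|\rho z_1\|^2\bigr),\qquad
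\int|a|^4\lesssim C_A\delta^2+A^{-1/2}\int\ell^2,\\
\int\|\rho z_1\|^2\lesssim C_A\delta^2+\int|a|^4+A^{-1}\int\ell^2 .
\end{gather*}
For large $A$ they imply that $\ell$ is square integrable.
\end{remark}

\subsection{Literature}
Kinks are orbitally stable by the work of Henry, Perez and Wreszinski \cite{HPW}. The damping of an internal mode by radiation was identified by Sigal \cite{Sigal} and by Soffer and Weinstein \cite{SW}. In the energy space, Kowalczyk, Martel and Mu\~noz \cite{KMM17} proved the asymptotic stability of the $\phi^4$ kink for odd perturbations. Odd perturbations of more general kinks with internal modes were treated by Kowalczyk and Martel \cite{KM} and by Cuccagna and Maeda \cite{CM23}. Moving kinks without internal modes were treated by Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV}. The work closest to ours is \cite{CLY}, which handles motion and an internal mode together, and which also checks the hypotheses for two families of models. It reports that Kowalczyk and Martel have an independent work in preparation on moving kinks with several internal modes. We have not seen that work.

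Several ingredients below are borrowed. The observation that the total momentum minus the momentum of the radiation determines a velocity with integrable derivative is the velocity normal form of \cite{CLY}, itself inspired by Martel \cite{Martel}. Here it serves as the definition of the frame. The virial functional of Section~\ref{sec:virial} and the treatment of its cubic term come from \cite{KMM17,KMM22}. The functional of Section~\ref{sec:fgr} is a version of those in \cite{KM,Martel,CLY}.

The idea of replacing the second, transformed virial estimate by a smoothing estimate for the truncated radiation is due to Cuccagna and Maeda \cite{CM25}, who build on Kato \cite{Kato} and Mizumachi \cite{Miz}. They point out that it makes repulsivity unnecessary. Cuccagna, Del Santo and Maeda \cite{CDM} have a form of this method, for another equation, that avoids Jost solutions. Our Lemma~\ref{lem:stationary} is proved by a compactness argument in the tradition of Agmon \cite{Agmon}.

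Finally, geometric constructions adapted to the motion of a relativistic soliton occur in Yang \cite{Yang}, who uses Fermi coordinates, and in L\"uhrmann, Oh and Shahshahani \cite{LOS}, who use a modulated foliation. What we add is the modulation of entire straight lines by a momentum condition, and the resulting reduction of Theorem~\ref{thm:main} to estimates for the static operator $L$.

\subsection{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$, and $X_\loc=H^1_\loc\times L^2_\loc$. From Section~\ref{sec:frames} on, $\xi$ is the coordinate along a line and $s$ labels the line. Primes and dots denote $\partial_\xi$ and $\partial_s$. For a weight $h$, set
\[
\|\bm v\|_h=\|hv_1\|+\|hv_1'\|+\|hv_2\| .
\]
Let $\rho(\xi)=e^{-\nu|\xi|}$ with $\nu=\frac14\sqrt{\omega^2-\lambda^2}$. The functions $H'$, $Y$ and their derivatives are $O(\rho^3)$, and so is $V-\omega_\pm^2$ for $\pm\xi\ge0$. We fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$.

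Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $W$, $H$, $g$ and $\chi$. Dependence on the scale $A$ is shown by a subscript. We choose $A$ large first, and then $\delta$ small in terms of $A$.

\subsection{Organization of the paper}
Section~\ref{sec:frames} constructs the frames and proves orbital stability in them. The three inequalities are proved in Sections~\ref{sec:virial}, \ref{sec:fgr} and \ref{sec:local}, for smooth solutions. Section~\ref{sec:close} combines them, passes to general solutions, and returns to the original coordinates.

\section{Modulation of the frame and orbital stability}\label{sec:frames}

\subsection{Cauchy data in a frame}
A \emph{frame} is a pair $\fr=(p,\theta)\in\R^2\times\R$. Its origin is the point $p$ of the $(t,x)$-plane, and its axes are
\[
e_0(\theta)=(\cosh\theta,\sinh\theta),\qquad e_1(\theta)=(\sinh\theta,\cosh\theta).
\]
The Cauchy data of a solution $\phi$ in this frame are
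\[
\bm\phi[\fr](\xi)=\bigl(\phi,\ e_0\cdot\nabla_{t,x}\phi\bigr)(p+\xi e_1).
\]
Thus $\bm\phi[(t,y),0]=\bm\phi(t,\cdot+y)$, and the moving kink of velocity $\tanh\theta$ has data $\bm H$ in the frame $(0,\theta)$. In the next lemma, a solution means a distributional solution of \eqref{eq:field} with $\bm\phi\in C(\R;X_\loc)$.

\begin{lemma}\label{lem:cont}
For every solution $\phi$ and frame $\fr$, the data $\bm\phi[\fr]$ are well defined in $X_\loc$. If $\phi_k$ are solutions with $\bm\phi_k(0)\to\bm\phi(0)$ in $X_\loc$, and if $\fr_k\to\fr$, then $\bm\phi_k[\fr_k]\to\bm\phi[\fr]$ in $X_\loc$.
\end{lemma}

\begin{proof}
By d'Alembert's formula,
\[
\phi(t,x)=\phi_+(x+t)+\phi_-(x-t)-\frac12\int_0^t\!\!\int_{x-t+t'}^{x+t-t'}W'(\phi(t',x'))\ud x'\ud t',
\]
where $\phi_\pm\in H^1_\loc$ depend continuously on $\bm\phi(0)$, and the last term is of class $C^1$. On the line $p+\R e_1$, the functions $x\pm t$ are affine in $\xi$ with nonzero slopes $e^{\pm\theta}$. This defines the data.

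On any fixed characteristic triangle, $W'$ may be treated as Lipschitz as long as $|\phi_k-\phi|\le1$. Gronwall's inequality therefore gives $\phi_k\to\phi$ locally uniformly. The double integrals then converge in $C^1_\loc(\R^2)$. The other two terms converge in $X_\loc$ along the lines, since affine changes of variable act continuously on $H^1_\loc$.
\end{proof}

By this lemma and Lorentz invariance, $(t',\xi)\mapsto\phi(p+t'e_0+\xi e_1)$ is again a solution, with initial data $\bm\phi[\fr]$.

We call a solution \emph{regular} if its initial data are smooth and equal to $(\zeta_\pm,0)$ for large $\pm x$. Such data are dense in $\bm H+X$. A regular solution is smooth and equals $\zeta_\pm$ for $\pm x\ge R+|t|$, with some $R$. Hence $\bm\phi[\fr](\xi)$ is smooth in $(\fr,\xi)$ and equals $(\zeta_\pm,0)$ for large $\pm\xi$, locally uniformly in $\fr$. This justifies all the differentiations and integrations by parts below. \emph{Until Section~\ref{sec:proof}, all solutions are regular.}

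Consider a smooth path of frames $\fr(s)$, and write
\[
\dot p=\mu e_0+\beta e_1,\qquad \dot\theta=\alpha,\qquad n=\mu+\alpha\xi .
\]
Then $\dot e_0=\alpha e_1$ and $\partial_s(p+\xi e_1)=ne_0+\beta e_1$. Equation \eqref{eq:field} reads $(e_0\cdot\nabla)^2\phi=(e_1\cdot\nabla)^2\phi-W'(\phi)$. By the chain rule, $\bm\psi(s)=\bm\phi[\fr(s)]$ therefore satisfies
\begin{equation}\label{eq:psi}
\dot\psi_1=n\psi_2+\beta\psi_1',\qquad \dot\psi_2=(n\psi_1')'-nW'(\psi_1)+\beta\psi_2' .
\end{equation}
No sign condition on $n$ is needed. Integrating by parts, we find
\begin{equation}\label{eq:EP}
\frac{\mathrm d}{\mathrm ds}\cE[\bm\psi]=\alpha\,\cP[\bm\psi],\qquad \frac{\mathrm d}{\mathrm ds}\cP[\bm\psi]=\alpha\,\cE[\bm\psi].
\end{equation}
In particular, $\cE^2-\cP^2$ is the same in all frames, and
\begin{equation}\label{eq:boost}
\cE\bigl[\bm\phi[p,\theta]\bigr]=\cE[\bm\phi(0)]\cosh\theta+\cP[\bm\phi(0)]\sinh\theta .
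\end{equation}
The next lemma removes the initial velocity from the problem.

\begin{lemma}\label{lem:initial}
Let $c_0=\tanh\theta_0$ and $\delta>0$. There is $\delta_0>0$ such that $\|\bm\phi(0)-\bm H_{c_0}\|_X\le2\delta_0$ implies $\|\bm\phi[0,\theta_0]-\bm H\|_X\le\delta$.
\end{lemma}

\begin{proof}
Let $\bm\phi_k(0)\to\bm H_{c_0}$ in $X$, and put $\bm\psi_k=\bm\phi_k[0,\theta_0]$. We must show that $\bm\psi_k\to\bm H$ in $X$. Lemma~\ref{lem:cont} gives convergence in $X_\loc$, and \eqref{eq:boost} gives $\cE[\bm\psi_k]\to M=\cE[\bm H]$. So for each $\epsilon>0$ there is $R$, as large as we wish, such that the energy of $\bm\psi_k$ in $|\xi|>R$ is at most $\epsilon$ for large $k$. For $\xi>R$,
\[
\Bigl|\int_{\zeta_+}^{\psi_{k,1}(\xi)}\sqrt{2W}\Bigr|\le\int_R^\infty|\psi_{k,1}'|\sqrt{2W(\psi_{k,1})}\le\epsilon .
\]
For small $\epsilon$, this confines $\psi_{k,1}(\xi)$ to a neighborhood of $\zeta_+$ in which $W(v)\gtrsim(v-\zeta_+)^2$. The squared $H^1\times L^2$ norm of $\bm\psi_k-(\zeta_+,0)$ on $\xi>R$ is thus $O(\epsilon)$. The same holds on $\xi<-R$ with $\zeta_-$, and the lemma follows.
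\end{proof}

\subsection{Spectral decomposition and balance laws}
From now on $\mu=1$, so that $n=1+\alpha\xi$. Let $\Pi$ be the orthogonal projection onto $\{Y_0,Y\}^\perp$. It commutes with $L$. We decompose
\[
\bm u=\bm\psi-\bm H=\bm m+\bm z,\qquad m_j=q_jY_0+a_jY,\qquad z_j=\Pi u_j\qquad(j=1,2),
\]
and set $a=a_1-ia_2/\lambda$. We also define
\[
f(v)=W'(H+v)-W'(H),\qquad F(v)=\int_0^vf,\qquad N(v)=f(v)-Vv .
\]
Since $(nH')'-nW'(H)=\alpha H'$, the system \eqref{eq:psi} becomes
\begin{equation}\label{eq:u}
\dot u_1=u_2+G_1(\bm u)+\beta H',\qquad \dot u_2=-Lu_1+G_2(\bm u)+\alpha H',
\end{equation}
where
\[
G_1(\bm u)=\alpha\xi u_2+\beta u_1',\qquad G_2(\bm u)=-N(u_1)+(\alpha\xi u_1'+\beta u_2)'-\alpha\xi f(u_1).
\]
Applying $\Pi$ and writing $\bm r=\Pi\bm G(\bm u)-\bm G(\bm z)$, we obtain
\begin{equation}\label{eq:z}
\begin{aligned}
\dot z_1&=z_2+G_1(\bm z)+r_1&&=nz_2+\beta z_1'+r_1,\\
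\dot z_2&=-Lz_1+G_2(\bm z)+r_2&&=(nz_1')'-nf(z_1)+\beta z_2'+r_2 .
\end{aligned}
\end{equation}
Put $\mathsf e_\pm=\frac12(z_1')^2+\frac12z_2^2\pm F(z_1)$. From \eqref{eq:z} and the identity $(F(z_1))'=f(z_1)z_1'+H'N(z_1)$, we get two balance laws:
\begin{align}
\partial_s(z_1'z_2)&=\bigl(n\,\mathsf e_-+\beta z_1'z_2\bigr)'+\alpha\,\mathsf e_++nH'N(z_1)+r_2z_1'+r_1'z_2,\label{eq:B1}\\
\partial_s(z_1z_2)&=\bigl(nz_1z_1'+\beta z_1z_2\bigr)'+n\bigl(z_2^2-(z_1')^2-z_1f(z_1)\bigr)+r_2z_1+r_1z_2 .\label{eq:B2}
\end{align}
The source $\bm r$ is localized near the kink, as we now check.

\begin{lemma}\label{lem:r}
If $\|\bm u\|_X\le1$, then $\bm r=\bigl(0,-\frac12\Pi[W'''(H)m_1^2]\bigr)+\tilde{\bm r}$ with
\[
\|\tilde{\bm r}\|_{1/\rho}\lesssim\|\bm u\|_X\bigl(\|m_1\|^2+\|\rho z_1\|+|\alpha|+|\beta|\bigr).
\]
\end{lemma}

\begin{proof}
Write $\bm r=[\bm G(\bm u)-\bm G(\bm z)]-(1-\Pi)\bm G(\bm u)$. In the first part, every term carrying $\alpha$ or $\beta$ is bounded, with the derivative of its first component, by $C(|\alpha|+|\beta|)\|\bm u\|_X\langle\xi\rangle\rho^3$. This is because $\bm m$ and its derivatives are $O(\|\bm u\|_X\rho^3)$, and $|f(u_1)-f(z_1)|\lesssim|m_1|$. In the second part, such terms obey the same bound once the derivatives are moved onto $Y_0$ and $Y$. For the remaining terms, Taylor's formula gives
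\[
N(u_1)-N(z_1)=\tfrac12W'''(H)m_1^2+O\bigl(|m_1||z_1|+|m_1|^3\bigr),\qquad N(z_1)=O(z_1^2).
\]
The leading term appears in both parts, which produces the stated projection. Each error is multiplied by $m_1$ or paired with an eigenfunction. Since $|m_1|\lesssim\|m_1\|\rho^3$, the errors contribute $O(\|\bm u\|_X(\|m_1\|^2+\|\rho z_1\|))$.
\end{proof}

\subsection{Choice of the frames}
We would like the frames to satisfy $\Phi=0$, where
\[
\Phi=(\Phi_1,\Phi_2)=\bigl(q_1,\ \cP[\bm\psi]-\cP[\bm z]\bigr).
\]
The first condition centers the kink. The second says that the radiation carries all the momentum seen in the frame. We measure the perturbation near the kink by
\[
\cN=|a|^2+\|\bm z\|_\rho ,
\]
and we put $S=-\frac12\Pi[W'''(H)Y^2]$, so that $|S|+|S'|\lesssim\rho^3$.

\begin{proposition}\label{prop:mod}
Let $\delta>0$ be small, and suppose that $\|\bm\phi[\fr_{\rm in}]-\bm H\|_X\le\delta$ in some frame $\fr_{\rm in}$. Then there is a smooth path of frames $\fr(s)$, $s\ge-2$, with $\fr(-2)=\fr_{\rm in}$ and $\mu=1$, along which
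\begin{equation}\label{eq:orbital}
\|\bm u\|_X+|\alpha|+|\beta|\lesssim\delta .
\end{equation}
For $s\ge0$ we have $\Phi=0$ and
\begin{gather}
|\alpha|\lesssim\cN^2,\qquad|\beta|+|q_2|+|\dot a-i\lambda a|\lesssim\cN,\label{eq:mod}\\
\bm r=(0,a_1^2S)+\tilde{\bm r},\qquad\|\tilde{\bm r}\|_{1/\rho}\lesssim\delta\cN .\label{eq:r}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} The map $\Phi$ is a smooth function of the frame. At a given frame, $\dot\Phi$ is therefore an affine function of $(\alpha,\beta)\in\R^2$. If $\|\bm u\|_X\le1$, then for all $(\alpha,\beta)$,
\begin{align}
|\dot\Phi_1-\sqrt M\beta-q_2|&\lesssim(|\alpha|+|\beta|)\|\bm u\|_X,\label{eq:Phi1}\\
|\dot\Phi_2-M\alpha|&\lesssim|\alpha|\|\bm u\|_X^2+\|\bm z\|_\rho\bigl(\|m_1\|^2+\|\bm z\|_\rho+|\beta|\bigr).\label{eq:Phi2}
\end{align}
For \eqref{eq:Phi1}, pair the first equation of \eqref{eq:u} with $Y_0$. For \eqref{eq:Phi2}, combine \eqref{eq:EP} with the integral of \eqref{eq:B1} to get
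\[
\dot\Phi_2=\alpha\,\cE[\bm\psi]-\alpha\int\mathsf e_+-\int nH'N(z_1)-\int(r_2z_1'+r_1'z_2).
\]
Then use Lemma~\ref{lem:r} and the expansion
\begin{equation}\label{eq:energy}
\cE[\bm\psi]=M+\tfrac12\|u_2\|^2+\tfrac12\langle Lu_1,u_1\rangle+O(\|\bm u\|_X^3).
\end{equation}

It follows that $\dot\Phi=(\sqrt M\beta,M\alpha)+O\bigl((1+|\alpha|+|\beta|)\|\bm u\|_X\bigr)$. Let $\Omega$ be the open set of frames in which $\|\bm u\|_X<\epsilon$, with $\epsilon$ a small fixed constant. In $\Omega$, the affine equation
\[
\dot\Phi=\chi'(s+2)\,\Phi(\fr_{\rm in})
\]
determines $(\alpha,\beta)$ as a smooth function of $(s,\fr)$. Since $|\Phi(\fr_{\rm in})|\lesssim\delta$, it satisfies $|\alpha|+|\beta|\lesssim\|\bm u\|_X+\delta$. Let $\fr(s)$ be the maximal solution in $\Omega$ of the ordinary differential equation $\dot p=e_0+\beta e_1$, $\dot\theta=\alpha$, with $\fr(-2)=\fr_{\rm in}$. Along it, $\Phi=\chi(s+2)\Phi(\fr_{\rm in})$.

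\emph{Step 2: orbital stability.} We have $|q_1|\lesssim\delta$ and $|\cP[\bm\psi]|\lesssim\delta+\|\bm u\|_X^2$. The quantity $\cE^2-\cP^2$ is constant, and $\cE\le M+C\delta^2$ at $s=-2$ by \eqref{eq:energy}. Hence
\[
\cE[\bm\psi]-M\lesssim\delta^2+\|\bm u\|_X^4 .
\]
On the other hand, \eqref{eq:spectrum} implies $\|u_1\|_{H^1}^2\lesssim\langle Lu_1,u_1\rangle+q_1^2$. With \eqref{eq:energy} this gives $\|\bm u\|_X^2\lesssim\delta^2+\|\bm u\|_X^3$. As $\epsilon$ is small, \eqref{eq:orbital} follows. For $\delta\ll\epsilon$, the path thus stays in a compact subset of $\Omega$ on bounded intervals, and it is defined for all $s\ge-2$.

\emph{Step 3: the range $s\ge0$.} Here $\Phi=0$, so $m_1=a_1Y$ and
\[
0=\Phi_2=\sqrt Mq_2+\int\bigl(m_1'm_2+m_1'z_2+z_1'm_2\bigr).
\]
The integral is $O(\cN+\delta|q_2|)$, whence $|q_2|\lesssim\cN$. Now \eqref{eq:Phi1} and \eqref{eq:Phi2} give $|\beta|\lesssim\cN+\delta|\alpha|$ and $|\alpha|\lesssim\cN(\cN+|\beta|)$. This proves the bounds on $\alpha$ and $\beta$. Pairing \eqref{eq:u} with $Y$ yields
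\[
|\dot a-i\lambda a|=\bigl|\langle G_1(\bm u)-i\lambda^{-1}G_2(\bm u),Y\rangle\bigr|\lesssim\|\rho u_1\|^2+\delta(|\alpha|+|\beta|)\lesssim\cN .
\]
Finally, \eqref{eq:r} follows from Lemma~\ref{lem:r}.
\end{proof}

\section{Virial estimate for the radiation}\label{sec:virial}
In this section and the next two, we follow the path of Proposition~\ref{prop:mod} for $s\ge0$, and $T\ge2$ is arbitrary. Let $A\ge\max(1,2/\nu)$ and $\sigma(\xi)=e^{-|\xi|/A}$, so that $\rho\le\sigma^2$. Define $\ell\ge0$ by
\begin{equation}\label{eq:ell}
\ell^2=|a|^4+\|\sigma^2z_1'\|^2+A^{-2}\bigl(\|\sigma^2z_1\|^2+\|\sigma^2z_2\|^2\bigr).
\end{equation}
We shall use repeatedly that
\begin{equation}\label{eq:compare}
|a|^2\le\ell\lesssim\delta,\qquad\cN+\|\bm z\|_{\sigma^2}\lesssim A\ell .
\end{equation}

\begin{proposition}\label{prop:virial}
For $A$ large and $\delta$ small,
\[
\int_0^T\ell^2\ud s\lesssim C_A\delta^2+\int_0^T\bigl(|a|^4+\|\rho z_1\|^2\bigr)\ud s .
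\]
\end{proposition}

We begin with three properties of the weight.

\begin{lemma}\label{lem:weight}
Let $z\in H^1(\R)$ be real and let $w=\sigma z$. Then
\begin{align}
\int\bigl(\sigma^2(z')^2+\sigma\sigma'zz'\bigr)&=\|w'\|^2-A^{-1}z(0)^2,\label{eq:w1}\\
\|\sigma^2z'\|^2+A^{-2}\|\sigma^2z\|^2&\lesssim\|w'\|^2+A^{-1}z(0)^2,\label{eq:w2}\\
\int\sigma^2|z|^3&\le9A^2\|z\|_{L^\infty}\|w'\|^2 .\label{eq:w3}
\end{align}
\end{lemma}

\begin{proof}
We have $\sigma z'=w'+A^{-1}\sgn(\xi)w$. The integrand in \eqref{eq:w1} equals $\sigma z'w'$, and $\int\sgn(\xi)ww'=-w(0)^2$. This gives \eqref{eq:w1}. Integration by parts on each half-line gives
\[
\|\sigma w\|^2=Aw(0)^2+A\int\sgn(\xi)\sigma^2ww'\le Aw(0)^2+\tfrac12\|\sigma w\|^2+\tfrac12A^2\|w'\|^2,
\]
and \eqref{eq:w2} follows. In the same way, $K=\int\sigma^2|z|^3=\int\sigma^{-1}|w|^3$ satisfies
\[
K=-2A|w(0)|^3-3A\int\sgn(\xi)\sigma^{-1}|w|ww'\le3A\int\sigma z^2|w'|\le3A\|z\|_{L^\infty}^{1/2}K^{1/2}\|w'\| .\qedhere
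\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:virial}]
Let $\varphi(\xi)=\int_0^\xi\sigma^2$, so that $|\varphi|\le\min(|\xi|,A)$. Set $w=\sigma z_1$ and
\[
\mathcal I=\int\bigl(\varphi z_1'+\tfrac12\sigma^2z_1\bigr)z_2,\qquad\mathcal J=\int\sigma^4z_1z_2 .
\]
Both functionals are $O(A\delta^2)$. We differentiate them with \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:r}, integrating the fluxes by parts.

The weights $\varphi$, $\xi\sigma^2$, $\xi\sigma\sigma'$ and $\xi\varphi H'$ are all $O(A)$. The terms containing $\alpha$, $\beta$ and $\tilde{\bm r}$ are therefore bounded, up to a constant, by
\[
A|\alpha|\delta^2,\qquad|\beta|\,\delta\,\|\sigma^2z_2\|,\qquad A\|\tilde{\bm r}\|_{1/\rho}\|\bm z\|_\rho,
\]
respectively. By \eqref{eq:mod}, \eqref{eq:r} and \eqref{eq:compare}, each of these is $O_A(\delta\ell^2)$. The first one is the only term that sees radiation far from the kink without a decaying weight. This is where the bound $|\alpha|\lesssim\cN^2$ is needed. What remains is
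\begin{align*}
\dot{\mathcal I}&=-\int\bigl(\sigma^2(z_1')^2+\sigma\sigma'z_1z_1'\bigr)+\int\sigma^2\bigl(F(z_1)-\tfrac12z_1f(z_1)\bigr)+\int\varphi H'N(z_1)\\
&\qquad+a_1^2\int\bigl(\tfrac12\sigma^2S-(\varphi S)'\bigr)z_1+O_A(\delta\ell^2),\\
\dot{\mathcal J}&=\int\sigma^4\bigl(z_2^2-(z_1')^2-z_1f(z_1)\bigr)-\int(\sigma^4)'z_1z_1'+a_1^2\int\sigma^4Sz_1+O_A(\delta\ell^2).
\end{align*}

In $\dot{\mathcal I}$, we apply \eqref{eq:w1} to the first integral. The Sobolev inequality on $(-1,1)$ gives
\begin{equation}\label{eq:z0}
z_1(0)^2\lesssim\|w'\|^2+\|\rho z_1\|^2 .
\end{equation}
Since $F(z_1)-\frac12z_1f(z_1)=O(|z_1|^3)$, the second integral is $O(A^2\delta\|w'\|^2)$ by \eqref{eq:w3}. Since $|\varphi|\le|\xi|$, the next two terms are $O(\|\rho z_1\|^2+|a|^4)$, uniformly in $A$. For $A$ large and $\delta$ small, we obtain
\[
\tfrac12\|w'\|^2\le-\dot{\mathcal I}+C\bigl(|a|^4+\|\rho z_1\|^2\bigr)+C_A\delta\ell^2 .
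\]
The formula for $\dot{\mathcal J}$ gives
\[
\|\sigma^2z_2\|^2\le\dot{\mathcal J}+C\bigl(\|\sigma^2z_1'\|^2+\|\sigma^2z_1\|^2+|a|^4\bigr)+C_A\delta\ell^2 .
\]
We divide by $A^2$ and use \eqref{eq:w2} and \eqref{eq:z0}:
\[
\ell^2\le A^{-2}\dot{\mathcal J}+C\bigl(\|w'\|^2+|a|^4+\|\rho z_1\|^2\bigr)+C_A\delta\ell^2 .
\]
It remains to insert the bound on $\|w'\|^2$, absorb $C_A\delta\ell^2$, and integrate over $[0,T]$.
\end{proof}

\section{Damping of the internal mode}\label{sec:fgr}
The Fermi golden rule gives the second inequality.

\begin{proposition}\label{prop:fgr}
For $A$ large and $\delta$ small,
\[
\int_0^T|a|^4\ud s\lesssim C_A\delta^2+A^{-1/2}\int_0^T\ell^2\ud s .
\]
\end{proposition}

This proposition and the next one both use the truncated radiation
\[
\bm v=\chi_A\bm z,\qquad\chi_A(\xi)=\chi(\xi/A).
\]
It solves the linearized equation, forced by the internal mode, up to small errors.

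\begin{lemma}\label{lem:trunc}
For $\delta$ small, there are smooth functions $h_1,h_2,h_3$, supported in $|\xi|\le2A$, such that
\begin{equation}\label{eq:v}
\dot v_1=v_2+h_1,\qquad\dot v_2=-Lv_1+a_1^2\chi_AS+h_2+h_3',\qquad\|h_j\|\lesssim A^{-1}\ell .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:z} and \eqref{eq:r}, the equations hold with
\begin{align*}
h_1&=\chi_A(\alpha\xi z_2+\beta z_1'+\tilde r_1),\qquad h_3=\chi_A(\alpha\xi z_1'+\beta z_2),\\
h_2&=-2\chi_A'z_1'-\chi_A''z_1-\chi_A'(\alpha\xi z_1'+\beta z_2)+\chi_A\bigl(\tilde r_2-N(z_1)-\alpha\xi f(z_1)\bigr).
\end{align*}
On $|\xi|\le2A$ we have $\sigma^2\ge e^{-4}$. Therefore
\[
\|\chi_A'z_1'\|+\|\chi_A''z_1\|\lesssim A^{-1}\|\sigma^2z_1'\|+A^{-2}\|\sigma^2z_1\|\lesssim A^{-1}\ell .
\]
All the other terms are $O_A(\delta\ell)$ in $L^2$, by \eqref{eq:orbital}, \eqref{eq:r} and \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fgr}]
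Let $g$ be as in \eqref{eq:fgr}. Since $g$ and $g''$ are bounded, so is $g'$. Integration by parts shows that $\int gY_0=\int gY=0$, so $\int Sg=\Gamma$. For large $A$, the number $\Gamma_A=\int\chi_ASg$ thus satisfies $|\Gamma|/2\le|\Gamma_A|\le2|\Gamma|$. Define
\[
b=\int(v_2+2i\lambda v_1)g,\qquad|b|\lesssim_A\ell .
\]
By \eqref{eq:v}, the equation $Lg=4\lambda^2g$, and the bound $\|h_j\|_{L^1}\lesssim A^{1/2}\|h_j\|$,
\[
\dot b=2i\lambda b+\Gamma_Aa_1^2+O(A^{-1/2}\ell).
\]
Also, $\dot a=i\lambda a+O(A\ell)$ by \eqref{eq:mod}. As $a_1=(a+\bar a)/2$ and $|a|^2\le\ell$, it follows that
\begin{align*}
\frac{\mathrm d}{\mathrm ds}(\bar a^2b)&=\frac{\Gamma_A}4\bigl(|a|^4+2|a|^2\bar a^2+\bar a^4\bigr)+O(A^{-1/2}\ell^2)+O_A(\delta\ell^2),\\
\frac{\mathrm d}{\mathrm ds}\bigl(4|a|^2\bar a^2+\bar a^4\bigr)&=-4i\lambda\bigl(2|a|^2\bar a^2+\bar a^4\bigr)+O_A(\delta\ell^2).
\end{align*}
Hence, for $\delta$ small,
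\[
\frac{\mathrm d}{\mathrm ds}\Bigl[\bar a^2b+\frac{\Gamma_A}{16i\lambda}\bigl(4|a|^2\bar a^2+\bar a^4\bigr)\Bigr]=\frac{\Gamma_A}4|a|^4+O(A^{-1/2}\ell^2).
\]
The bracket is $O_A(\delta^2)$, and we conclude by integrating over $[0,T]$.
\end{proof}

\section{Estimate of the radiation near the kink}\label{sec:local}
The third inequality is the only place where \eqref{eq:repulsive} or \eqref{eq:nores} is used.

\begin{proposition}\label{prop:local}
For $A$ large and $\delta$ small,
\[
\int_0^T\|\rho z_1\|^2\ud s\lesssim C_A\delta^2+\int_0^T|a|^4\ud s+A^{-1}\int_0^T\ell^2\ud s .
\]
\end{proposition}

\subsection{The threshold}
The following implication is also noted in \cite{CLY}. We include a proof.

\begin{lemma}\label{lem:resonance}
Condition \eqref{eq:repulsive} implies \eqref{eq:nores}.
\end{lemma}

\begin{proof}
The functions $V_0$ and $V_1$ solve the Riccati equations
\[
V_0'+V_0^2=V,\qquad V_1'+V_1^2=V-2V_0'-\lambda^2
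\]
on all of $\R$. A global solution of $h'+h^2=Q$ with $|Q|\le K^2$ satisfies $|h|\le K$, since otherwise it blows up in one direction. Thus $V_0$, $V_0'$, $V_1$, $V_1'$ and $P_2$ are bounded. By \eqref{eq:repulsive}, $P_2$ is monotone on each side of $x_0$, so it has limits at $\pm\infty$. These limits equal $\omega_\pm^2$, because $P_2-V$ is the derivative of a bounded function. Hence $P_2\ge\omega^2$ and $P_2\not\equiv\omega^2$.

Let $v$ be a real bounded solution of $Lv=\omega^2v$. Then $v''$ and $v'$ are bounded, so $h=U_1U_0v$ is a bounded solution of $h''=(P_2-\omega^2)h$. Since
\[
(h^2)''=2(h')^2+2(P_2-\omega^2)h^2\ge0,
\]
the bounded function $h^2$ is convex, hence constant. Both terms on the right then vanish, and $h=0$. So $v$ lies in the kernel of $U_1U_0$, which is spanned by $H'$ and $Y$. As $L-\omega^2$ is injective on this span, $v=0$.
\end{proof}

\subsection{A stationary inequality}
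Let $\|v\|_*=\sup_\xi\langle\xi\rangle^{-2}|v(\xi)|$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Because the next lemma concerns functions with compact support, no radiation condition is involved.

\begin{lemma}\label{lem:stationary}
Let $\tau\in\R$, and let $v,F_0,F_1,F_2\in C_c^\infty(\R;\mathbb C)$ satisfy $(L-\tau^2)v=F_0+F_1'+\tau F_2$. Then
\[
\|v\|_*\lesssim D:=\sum_{j=0}^2\|F_j\|_{L^1}+|\langle v,Y_0\rangle|+|\langle v,Y\rangle|,
\]
with a constant independent of $\tau$ and of the supports.
\end{lemma}

\begin{proof}
Let $k^2=\omega_+^2-\tau^2$ with $\operatorname{Re}k\ge0$. When $|\tau|>\omega_+$, both square roots are allowed. The function $\eta=v'+kv+F_1$ has compact support and satisfies
\[
\eta'-k\eta=(V-\omega_+^2)v-F_0-kF_1-\tau F_2 .
\]
Integrating from $+\infty$, we find
\begin{equation}\label{eq:first}
|v'+kv+F_1|\lesssim\rho\,\|v\|_*+\langle\tau\rangle D\qquad\text{for }\xi\ge0 .
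\end{equation}
After reflection, the same argument applies for $\xi\le0$, with $\omega_-$ in place of $\omega_+$.

\emph{Large $|\tau|$.} We use \eqref{eq:first} for both $k$ and $-k$, and subtract. This gives $|\tau||v|\lesssim\|v\|_*+|\tau|D$ on $\R$. For $|\tau|$ large enough, $\|v\|_*\lesssim D$.

\emph{Bounded $|\tau|$.} Suppose that the inequality fails. Then there are sequences with $\tau_j\to\tau$, $\|v_j\|_*=1$ and $D_j\to0$. For $\xi\ge0$,
\[
v_j(\xi)=e^{-k_j\xi}v_j(0)+\int_0^\xi e^{-k_j(\xi-\xi')}(\eta_j-F_{1,j})(\xi')\ud\xi' .
\]
Here $\eta_j$ is uniformly bounded by \eqref{eq:first}, and $F_{1,j}\to0$ in $L^1$. There is a similar formula for $\xi\le0$. Hence $|v_j|\lesssim\langle\xi\rangle$, and by the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, and so in the norm $\|\cdot\|_*$. Its limit satisfies
\[
\|v\|_*=1,\qquad Lv=\tau^2v,\qquad\langle v,Y_0\rangle=\langle v,Y\rangle=0 .
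\]
Moreover, $|v'+kv|\lesssim\rho$ on $\xi\ge0$ for each allowed root $k$ of $k^2=\omega_+^2-\tau^2$. There are three cases.
\begin{itemize}
\item If $|\tau|<\omega_+$, then $k>0$, and $v$ decays exponentially at $+\infty$.
\item If $|\tau|=\omega_+$, then $v'$ is integrable at $+\infty$, and $v$ is bounded there.
\item If $|\tau|>\omega_+$, then both roots are allowed, so $Q=|v'|^2+|k|^2|v|^2$ tends to zero at $+\infty$. The equation gives $|Q'|\le|k|^{-1}|V-\omega_+^2|\,Q$, with a coefficient that is integrable at $+\infty$. This forces $v=0$, which is excluded.
\end{itemize}
The same alternatives hold at $-\infty$. Thus $|\tau|\le\omega$ and $v$ is bounded. The case $|\tau|=\omega$ contradicts \eqref{eq:nores}. If $|\tau|<\omega$, then $v$ is an eigenfunction below the essential spectrum that is orthogonal to $Y_0$ and $Y$. This contradicts \eqref{eq:spectrum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
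On the support of $1-\chi_A$ we have $\rho\le e^{2-\nu A}\sigma^2$. Since $z_1$ is orthogonal to $Y_0$ and $Y$,
\begin{equation}\label{eq:tail}
|\langle v_1,Y_0\rangle|+|\langle v_1,Y\rangle|\lesssim\|\rho(z_1-v_1)\|\lesssim e^{-\nu A}A\ell\lesssim A^{-1}\ell .
\end{equation}
Choose $\vartheta\in C_c^\infty((0,T);[0,1])$ with $\vartheta=1$ on $[1,T-1]$ and $|\dot\vartheta|\le2$. By \eqref{eq:v},
\[
(\partial_s^2+L)(\vartheta v_1)=\vartheta a_1^2\chi_AS+\partial_s\tilde h_1+\tilde h_2+\tilde h_3',
\]
where $\tilde h_1=\vartheta h_1+\dot\vartheta v_1$, $\tilde h_2=\vartheta h_2+\dot\vartheta v_2$ and $\tilde h_3=\vartheta h_3$. These functions are supported in $|\xi|\le2A$, and
\[
\int_\R\|\tilde h_j\|^2\ud s\lesssim\delta^2+A^{-2}\int_0^T\ell^2\ud s .
\]
Take the Fourier transform in $s$, denoted by a hat, and apply Lemma~\ref{lem:stationary} at each frequency $\tau$. Since $\|\rho v\|\lesssim\|v\|_*$ and $S\in L^1$,
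\[
\|\rho\,\widehat{\vartheta v_1}\|\lesssim\bigl|\widehat{\vartheta a_1^2}\bigr|+A^{1/2}\sum_{j=1}^3\bigl\|\widehat{\tilde h_j}\bigr\|+\bigl|\langle\widehat{\vartheta v_1},Y_0\rangle\bigr|+\bigl|\langle\widehat{\vartheta v_1},Y\rangle\bigr| .
\]
Plancherel's theorem and \eqref{eq:tail} now give
\[
\int_1^{T-1}\|\rho z_1\|^2\ud s\lesssim\int_0^T|a|^4\ud s+A\delta^2+A^{-1}\int_0^T\ell^2\ud s .
\]
The two remaining unit intervals contribute $O(\delta^2)$.
\end{proof}

\section{Closing the estimates}\label{sec:close}

\subsection{The spacetime bound}
\begin{proposition}\label{prop:main}
For $\delta$ small, the path of Proposition~\ref{prop:mod} satisfies
\[
\int_0^\infty\bigl(|\alpha|+\beta^2+\|\bm u\|_\rho^4\bigr)\ud s\lesssim\delta^2 .
\]
\end{proposition}

\begin{proof}
Propositions~\ref{prop:virial}, \ref{prop:fgr} and \ref{prop:local} give
\[
\int_0^T\ell^2\ud s\le C_A\delta^2+CA^{-1/2}\int_0^T\ell^2\ud s,
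\]
with $C$ independent of $A$. Fix $A$ so large that the last term can be absorbed, then take $\delta$ small, and let $T\to\infty$. By \eqref{eq:compare}, $\int_0^\infty\cN^2\lesssim\delta^2$. By \eqref{eq:mod} and $q_1=0$, each of $|\alpha|$, $\beta^2$ and $\|\bm u\|_\rho^4$ is $O(\cN^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix $\delta$ as in Proposition~\ref{prop:main}, and let $\theta_0$ and $\delta_0$ be given by Lemma~\ref{lem:initial}. Let $\phi$ be any solution with $\|\bm\phi(0)-\bm H_{c_0}\|_X\le\delta_0$.

\emph{Step 1: frames for $\phi$.} Take regular solutions $\phi_k$ with $\bm\phi_k(0)\to\bm\phi(0)$ in $X$. For large $k$, Propositions~\ref{prop:mod} and \ref{prop:main} apply to $\phi_k$ with $\fr_{\rm in}=(0,\theta_0)$, and they give paths $(p_k,\theta_k)$. The functions $\theta_k$ have uniformly bounded total variation, and the paths are uniformly Lipschitz. Along a subsequence, the paths converge locally uniformly to a path $\fr=(p,\theta)$, and $\beta_k$ converges weakly in $L^2(0,\infty)$ to some $\beta$. Then $\theta$ has bounded variation and $\dot p=e_0(\theta)+\beta e_1(\theta)$ for almost every $s>0$. By Lemma~\ref{lem:cont} and Fatou's lemma,
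\[
\int_0^\infty\|\bm\phi[\fr(s)]-\bm H\|_\rho^4\ud s<\infty .
\]
In particular, $\theta(s)$ has a finite limit $\theta_+$. We set $c_+=\tanh\theta_+\in(-1,1)$. We may also choose $s_j\in[2j,2j+1]$ such that
\begin{equation}\label{eq:seq}
\bm\phi[\fr(s_j)]\to\bm H\quad\text{in }X_\loc .
\end{equation}

\emph{Step 2: the center.} Write $p(s_j)=(t_j,y_j)$. Since $\theta\to\theta_+$ and $\beta\in L^2$,
\[
p(s_{j+1})-p(s_j)=(s_{j+1}-s_j)\,e_0(\theta_+)+o(1),\qquad1\le s_{j+1}-s_j\le3 .
\]
Hence $\frac12\le t_{j+1}-t_j\le4\cosh\theta_+$ for large $j$, and
\[
\epsilon_j:=y_{j+1}-y_j-c_+(t_{j+1}-t_j)\to0 .
\]
For such $j$ and $t\in[t_j,t_{j+1}]$, define
\[
y(t)=y_j+c_+(t-t_j)+\epsilon_j(3\kappa^2-2\kappa^3),\qquad\kappa=\frac{t-t_j}{t_{j+1}-t_j}.
\]
Then $y$ is of class $C^1$ for large $t$, and $\mathrm dy/\mathrm dt\to c_+$.

\emph{Step 3: local convergence.} Consider any sequence of times $t\to\infty$, and let $j$ be such that $t\in[t_j,t_{j+1})$. After extraction, $t-t_j$ converges to some $t_*$. Let $\phi^{(j)}$ be the solution $\phi$ written in the coordinates of the frame $\fr(s_j)$. By \eqref{eq:seq}, its initial data converge in $X_\loc$ to those of the static solution $H$.

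In these coordinates, the frame $((t,y(t)),0)$ has rapidity $-\theta(s_j)$, which tends to $-\theta_+$. Its origin tends to $(t_*/\cosh\theta_+,0)$, because
\[
(t,y(t))-p(s_j)\to t_*(1,c_+)=\frac{t_*}{\cosh\theta_+}\,e_0(\theta_+).
\]
By Lemma~\ref{lem:cont}, $\bm\phi(t,\cdot+y(t))$ converges in $X_\loc$ to the data of the static solution in the limiting frame. These data are
\[
\bigl(H(\xi\cosh\theta_+),\,-\sinh\theta_+\,H'(\xi\cosh\theta_+)\bigr)=\bm H_{c_+}(\xi).
\]
The limit does not depend on the sequence, so the theorem holds as $t\to+\infty$.

The same argument for $\phi(-t,x)$, with $-c_0$ in place of $c_0$ and with $\delta_0$ decreased if necessary, gives $c_-$ and defines $y$ near $-\infty$. Any $C^1$ extension of $y$ to the remaining bounded interval completes the proof.\qed

\end{document}
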